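\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{\mathsf q}

\begin{document}
\title{On the longest interval and the measure of a sum of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(k)$ be the set of continued fractions whose partial quotients are all at least $k$. Cusick conjectured in 1971 that $S(k)+S(k)$ has Lebesgue measure zero for $k\geq3$. Shulga refuted this by showing that the sum contains $[0,\frac1{k-1}]$. We extend this interval for every $k\ge3$, and we prove that the longest interval $[0,\theta_k]$ in the sum satisfies
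$$k^{-22/15}\ll\theta_k-\tfrac1k=o\left(\tfrac1k\right).$$
So $\theta_k\sim1/k$. The measure, however, is larger by a constant factor: for large $k$,
$$\frac{1.438}{k}<\lambda\bigl(S(k)+S(k)\bigr)<\frac{1.694}{k}.$$
\end{abstract}
\maketitle

\section{Introduction and main results}

Sums of continued fractions with restricted partial quotients were first studied by Hall \cite{Hall}. He showed in 1947 that two continued fractions with partial quotients at most $4$ suffice to represent any real number modulo $1$. Cusick \cite{Cusick} took up the opposite restriction. Write $[a_1,a_2,\ldots]=1/(a_1+1/(a_2+\cdots))$. For $k\ge2$, let $S(k)$ consist of $0$ and of all finite or infinite continued fractions with $a_n\ge k$ for all $n$. This is a compact subset of $[0,1/k]$. Put
$$\Sigma_k=S(k)+S(k),\qquad \theta_k=\max\{\theta:[0,\theta]\subseteq\Sigma_k\}.$$
Cusick proved that $\Sigma_2=[0,1]$ and conjectured that the Lebesgue measure $\lambda(\Sigma_k)$ vanishes for $k\ge3$. The conjecture was disproved by Shulga \cite{Shulga}, whose main theorem reads
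\begin{equation}\label{shulga}
\Sigma_k\supseteq\left[0,\frac1{k-1}\right],\qquad\text{and hence}\qquad\lambda(\Sigma_k)\ge\frac1{k-1}.
\end{equation}
He also found infinitely many gaps in $\Sigma_k$ for $k\ge3$, the leftmost of which starts at $\frac1k+\frac1{k+1}$. These results place both $k\theta_k$ and $k\lambda(\Sigma_k)$ between $1$ and $2$.

Gayfulin and Nesharim \cite{GN} used Shulga's algorithm to obtain summands with diverging partial quotients. For the analogous problem on L\"uroth expansions, Lee \cite[Proposition 9]{Lee} found an interval of length $1/k+(1+o(1))k^{-3/2}$. We know of no earlier improvement of \eqref{shulga} itself.

Our first result enlarges the interval. Note that the endpoint in \eqref{shulga} is $\frac1k+\frac1{k(k-1)}$.

\begin{theorem}\label{thm:interval}
For every $k\ge2$,
$$S(k)+S(k)\supseteq\left[0,\ \frac1k+\frac1{\lfloor k^{3/2}\rfloor}\right].$$
Moreover, there is an absolute constant $c>0$ such that $\theta_k\ge 1/k+c\,k^{-22/15}$.
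\end{theorem}

The leading term here is the true one.

\begin{theorem}\label{thm:gaps}
Let $1<t_1<t_2\le2$. For all large $k$, the interval $[t_1/k,t_2/k]$ is not contained in $\Sigma_k$. Consequently $\lim_{k\to\infty}k\theta_k=1$, and the longest interval in $\Sigma_k$ has length $(1+o(1))/k$.
\end{theorem}

One might now expect that $\lambda(\Sigma_k)\sim1/k$ as well. Our main result shows that this is false: $\Sigma_k$ has positive density in every part of $[1/k,2/k]$.

\begin{theorem}\label{thm:measure}
For every interval $I\subseteq[1,2]$, as $k\to\infty$,
$$\int_I\frac{2-t}{t^2-2t+2}\,dt-o(1)\ \le\ k\,\lambda\bigl(\Sigma_k\cap k^{-1}I\bigr)\ \le\ \int_I\min\left(1,\frac{2-t}{t-1}\right)dt+o(1).$$
In particular,
$$1.4388\ldots=1+\frac\pi4-\frac{\log2}2\le\liminf_{k\to\infty}k\lambda(\Sigma_k)\le\limsup_{k\to\infty}k\lambda(\Sigma_k)\le1+\log2=1.6931\ldots.$$
\end{theorem}

We will see that $\Sigma_k$ contains an interval of length $1/(ka^2)$ ending at $\frac1a+\frac1b$ whenever $k\le a\le b\le a\sqrt k/2$. To control the overlaps we must count the solutions of
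$$\left|\frac1a+\frac1b-\frac1c-\frac1d\right|\ll k^{-3},\qquad a,b,c,d\asymp k.$$
Robert and Sargos \cite{RS} bound this number by $O(k^{2+\eps})$; see Huang \cite{Huang} for general hypersurfaces. Any unbounded loss is fatal for Theorem \ref{thm:measure}, so we prove an asymptotic formula (Proposition \ref{prop:pairs}).

Its proof draws on several earlier ideas. Lattices attached to tangent planes appear in Beresnevich--Yang \cite{BY}. The induction through a surface and its dual resembles those of \cite{Huang,RS}. Combining bounds for height functions with Ratner's theorem, and treating nearly isotropic planes separately, is the strategy of Eskin, Margulis and Mozes \cite{EMM1,EMM2} for quadratic forms. The closest work at our scale is that of Smith \cite{Smith}, who gives lower bounds for the number of rational points near hypersurfaces other than rational quadrics. What we need is the upper bound.

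Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:construction} produces intervals in $\Sigma_k$, and Section \ref{sec:pairs} solves the counting problem. Theorems \ref{thm:interval} and \ref{thm:measure} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:gaps} in Section \ref{sec:gaps}. Section \ref{sec:remarks} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $p_n/q_n=[c_1,\ldots,c_n]$ and $s_n/t_n=[b_1,\ldots,b_n]$, with $q_0=t_0=1$. Recall that $q_{n+1}=c_{n+1}q_n+q_{n-1}$ and $p_{n+1}/q_{n+1}-p_n/q_n=(-1)^n/(q_nq_{n+1})$.

The length or area of a set $E$ is also denoted by $|E|$. If $|\phi''|\ge A$ on an interval, then on that interval
\begin{equation}\label{vdc}
|\{|\phi|\le\eps\}|\ll(\eps/A)^{1/2}.
\end{equation}
If $\phi$ is a polynomial of degree at most $D$ that does not vanish identically on a segment or square $J$, the Remez inequality \cite{BG} gives, with $\gamma=1/D$,
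\begin{equation}\label{remez}
\bigl|\{\xi\in J:|\phi(\xi)|\le\eps\sup\nolimits_J|\phi|\}\bigr|\ll_D\eps^{\gamma}|J|.
\end{equation}

Let $G=\mathrm{SL}_4(\R)$ and $\Gamma=\mathrm{SL}_4(\Z)$. Let $X=G/\Gamma$ be the space of unimodular lattices, with invariant probability measure $\mu$. For $\Lambda\in X$, let $\alpha_i(\Lambda)$ be the largest reciprocal covolume of a subgroup of rank $i$, and put
$$\alpha=\max(1,\alpha_1,\alpha_2,\alpha_3),\qquad\beta=\max(\alpha_1,\alpha_3).$$
The following facts are standard \cite{Cassels}. In terms of the successive minima, $\alpha_i\asymp(\lambda_1\cdots\lambda_i)^{-1}$, so that $\alpha\ll\alpha_1^3$ and $\alpha\ll\beta^2$. The dual lattice satisfies $\alpha_i(\Lambda^*)=\alpha_{4-i}(\Lambda)$. The sets $\{\alpha\le A\}$ are compact. If the points of $\Lambda$ of norm at most $R$ span the subspace $V$, then
\begin{equation}\label{count1}
\#\{x\in\Lambda:\|x\|\le R\}\ll_R\operatorname{covol}(\Lambda\cap V)^{-1}\le\alpha(\Lambda).
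\end{equation}
The successive minima of $\wedge^2\Lambda$ are comparable to the products $\lambda_i\lambda_j$, and $\lambda_1\lambda_2\lambda_3\lambda_4\asymp1$. Hence
\begin{equation}\label{count2}
\#\{w\in\wedge^2\Lambda:\|w\|\le R\}\ll_R\frac1{\lambda_1\lambda_2}\cdot\frac1{\lambda_1\lambda_3}\cdot\max\left(\frac1{\lambda_1\lambda_4},\frac1{\lambda_2\lambda_3}\right)\asymp\beta(\Lambda)^2.
\end{equation}
Siegel's formula states that $\int_X\sum_{0\ne x\in\Lambda}\Psi(x)\,d\mu=\int_{\R^4}\Psi$ for $\Psi\in C_c(\R^4)$.

\begin{theorem}[Kleinbock--Margulis {\cite[Theorem 5.2]{KM}}]\label{thm:KM}
Let $J$ be an interval and $\tilde J$ the concentric interval $81$ times as long. Let $g:\tilde J\to G$ be continuous and $0<\varrho\le1/4$. Suppose that for every non-zero decomposable $w\in\wedge^i\Z^4$, $1\le i\le 4$, the function $\|g(\tau)w\|$ satisfies \eqref{remez}, with fixed constants, on all subintervals of $\tilde J$, and has supremum at least $\varrho$ on $J$. Then for $\eps\le\varrho$,
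$$|\{\tau\in J:\lambda_1(g(\tau)\Z^4)<\eps\}|\ll(\eps/\varrho)^\gamma|J|.$$
\end{theorem}

\begin{theorem}[Ratner \cite{Ratner}; Shah {\cite[Proposition 3.2]{Shah91}}]\label{thm:ratner}
Let $U\subset G$ be a connected unipotent subgroup. Every ergodic $U$-invariant probability measure on $X$ is the homogeneous measure on a closed orbit $gL\Gamma/\Gamma$. Here $L$ is a closed connected subgroup whose Lie algebra is defined over $\mathbb Q$, and $U\subseteq gLg^{-1}$.
\end{theorem}

Finally, if $g\ge0$ is a multiplicative function bounded by $C$ on prime powers, then \cite[Chapter 0]{HT}
\begin{equation}\label{HT}
\sum_{m\le x}g(m)\ll_C\frac x{\log x}\exp\Bigl(\sum_{p\le x}\frac{g(p)}p\Bigr).
\end{equation}

\section{The main construction}\label{sec:construction}

The step described below and the inequality $b_{n+1}\ge c_{n+1}$ are due to Shulga \cite{Shulga}; see also \cite{GN}. The new point is that we choose the first partial quotients freely and apply the step only afterwards.

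Given $x$ and $c_1,b_1,\ldots,c_n,b_n$, put $r_n=(-1)^n(x-p_n/q_n-s_n/t_n)$, so that
$$r_{n+1}=\frac1{q_nq_{n+1}}+\frac1{t_nt_{n+1}}-r_n.$$
Suppose that
\begin{equation}\label{step}
0<r_n\le\frac1{q_n((k-1)q_n+q_{n-1})}\qquad\text{and}\qquad r_n\le\frac1{t_n(t_n+t_{n-1})}.
\end{equation}
Let $c_{n+1}$ be the least positive integer for which $r':=r_n-1/(q_nq_{n+1})$ is positive. Let $b_{n+1}$ be the largest integer for which $t_nt_{n+1}\le1/r'$. By \eqref{step}, $c_{n+1}\ge k$ and $b_{n+1}\ge1$. The extremality of these choices gives
\begin{equation}\label{step2}
\frac1{t_n(t_{n+1}+t_n)}<r'\le\frac1{q_{n+1}(q_{n+1}-q_n)},\qquad0\le r_{n+1}<\frac1{t_{n+1}(t_{n+1}+t_n)}.
\end{equation}

\begin{lemma}\label{lem:continue}
Put $\kappa=\sqrt{k-1+1/k}$. Suppose that $n\ge1$, that $c_i,b_i\ge k$ for $i\le n$, and that
$$0\le r_n\le\frac1{t_n(t_n+t_{n-1})},\qquad t_n\ge\kappa q_n,\qquad kt_n+t_{n-1}\ge\kappa(kq_n+q_{n-1}).$$
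Then $x\in\Sigma_k$.
\end{lemma}

\begin{proof}
If $r_n=0$ we are done. Otherwise \eqref{step} holds, because $q_{n-1}\le q_n/k$ gives $t_n^2\ge q_n((k-1)q_n+q_{n-1})$. Make the step. By \eqref{step2},
$$\frac1{q_nq_{n+1}}=r_n-r'<\frac1{t_n(t_n+t_{n-1})}-\frac1{t_n(t_{n+1}+t_n)}=\frac{b_{n+1}}{(t_n+t_{n-1})(t_{n+1}+t_n)}.$$
Using \eqref{step2} again,
$$b_{n+1}>\frac{t_n(t_{n+1}+t_n)}{q_nq_{n+1}}>\frac{q_{n+1}-q_n}{q_n}\ge c_{n+1}-1.$$
So $b_{n+1}\ge c_{n+1}\ge k$, and $t_{n+1}\ge(c_{n+1}-k)t_n+(kt_n+t_{n-1})\ge\kappa q_{n+1}$. Hence all the hypotheses hold for $n+1$. The process either stops with a zero remainder or continues forever with $r_n\to0$. In both cases $x\in\Sigma_k$.
\end{proof}

\begin{lemma}\label{lem:block}
If $a,b$ are integers with $k\le a\le b\le a\sqrt k/2$, then
$$\left[\frac1a+\frac1b-\frac1{ka^2},\ \frac1a+\frac1b\right]\subseteq\Sigma_k.$$
\end{lemma}

\begin{proof}
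The hypothesis forces $k\ge4$. Take $c_1=a$ and $b_1=b$. We may assume that $0<r_1\le1/(ka^2)$, and then \eqref{step} holds. After one step we have $c_2\ge k$ and $q_2>ka$. By \eqref{step2},
$$\frac{t_2}{q_2}>\frac{q_2-a}b-\frac b{q_2}\ge\frac{2(k-1)}{\sqrt k}-\frac1{2\sqrt k}\ge\frac54\sqrt k.$$
In particular $b_2b+1=t_2>\frac52kb$, so $b_2\ge k$. Since $kq_2+q_1\le\frac54kq_2$ and $\kappa\le\sqrt k$, Lemma \ref{lem:continue} applies with $n=2$.
\end{proof}

\section{Close sums of two unit fractions}\label{sec:pairs}

This section is devoted to the following statement.

\begin{proposition}\label{prop:pairs}
Let $W$ be continuous with compact support in $\{(u_1,u_2,u_3,u_4,\zeta):0<u_1<u_2,\ 0<u_3<u_4\}$. Then, as $K\to\infty$,
$$\frac1{K^2}\sum_{(a,b)\ne(c,d)}W\left(\frac aK,\frac bK,\frac cK,\frac dK,K^3\Bigl(\frac1a+\frac1b-\frac1c-\frac1d\Bigr)\right)\longrightarrow\int W\,u_4^2\,du_1\,du_2\,du_3\,d\zeta.$$
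The sum is over positive integers, and in the integral $u_4$ is defined by $1/u_4=1/u_1+1/u_2-1/u_3$.
\end{proposition}

\subsection{A family of lattices}
Write $v=(v_0,v',v_3)\in\R^4$ with $v'=(v_1,v_2)$, and put
$$F(v)=v_2v_3(v_0+v_1)-v_0v_1(v_2+v_3),\qquad P(\xi)=\xi_1\xi_2+\xi_2-\xi_1,\qquad f(\xi)=\frac{\xi_1\xi_2}{P(\xi)}.$$
The cubic $F$ is irreducible, $F(1,\xi,z)=P(\xi)(z-f(\xi))$, and $1/f=1+1/\xi_1-1/\xi_2$. We work on the open set $\mathcal U=\{\xi:\xi_1>1,\ 0<\xi_2<f(\xi)<\infty\}$. A computation gives $\det f''=-4f^5/(\xi_1\xi_2)^3<0$ there.

Let $\Delta$ be the plane $v_2=v_0$, $v_3=v_1$. It is the only two-dimensional subspace of $\{F=0\}$ that contains a point $(1,\xi,f(\xi))$ with $\xi\in\mathcal U$. Indeed, on such a subspace the poles in $1/v_0+1/v_1-1/v_2-1/v_3=0$ must cancel in two pairs. The inequalities $0<v_0<v_1$ and $0<v_2<v_3$ leave only one pairing.

Fix $\xi^*\in\mathcal U$ and a small $\rho>0$. Let $B$ and $B^*\subset\mathcal U$ be the closed discs about $\xi^*$ of radii $\rho$ and $200\rho$. We take $\rho$ so small that $f''$ is nearly constant on $B^*$, in the sense that the following hold throughout $B^*$:
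\begin{itemize}
\item $|\nabla f(\xi)-\nabla f(\tilde\xi)|\asymp|\xi-\tilde\xi|$, and $|f_{e_*e_*}|\gg1$ for some fixed unit vector $e_*$;
\item for each orthonormal pair $e,e^\perp$, either $|f_{e^\perp e^\perp}|\gg1$ everywhere or $|f_{ee^\perp}|\gg1$ everywhere.
\end{itemize}
Subscripts denote directional derivatives. Implied constants may depend on $\xi^*$ and $\rho$.

Call a function \emph{tame} if it is a polynomial in $\xi$ divided by a power of $P$, with the degree and the power bounded by a sufficiently large absolute constant. As $P\asymp1$ on $B^*$, tame functions satisfy \eqref{remez} in $B^*$ with a fixed $\gamma\in(0,1)$. For $K\ge1$ let $B_K$ be the disc about $\xi^*$ of radius $\rho(1+K^{-\gamma})$. Define
$$g_\xi v=\bigl(v_0,\ v'-v_0\xi,\ v_3-v_0f(\xi)-\nabla f(\xi)\cdot(v'-v_0\xi)\bigr),$$
$$D_K=\operatorname{diag}(K^{-1},1,1,K),\qquad\Lambda_K(\xi)=D_Kg_\xi\Z^4.$$

\begin{lemma}\label{lem:quarter}
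If a rectangle $R\subseteq B_1$ contains a point where $\alpha(\Lambda_K(\xi))\le A$, then $\alpha(\Lambda_K(\xi))\ll A^9$ on at least a quarter of $R$.
\end{lemma}

\begin{proof}
The functions $\|D_Kg_\xi w\|^2$ are tame. Apply Theorem \ref{thm:KM} with $\varrho=1/(4A)$ to the segment of $R$ through the given point parallel to one side. On half of this segment $\lambda_1\gg1/A$, so $\alpha\ll A^3$. Repeat the argument on the perpendicular segments through these points.
\end{proof}

\subsection{Bounds for the heights}
Let $\alpha'(\Lambda_K(\xi))$ be defined like $\alpha$, but omitting the subgroups that span $D_Kg_\xi\Delta$. Put
$$\mathcal I(K)=\sup_{1\le Q\le K}\int_{B_Q}\alpha(\Lambda_Q(\xi))\,d\xi.$$
This quantity is finite, non-decreasing and $\gg1$. Below, $T_0$ is a sufficiently large constant; in particular $T_0^\gamma\ge2$.

\begin{lemma}\label{lem:beta}
For $K\ge1$ and $T\ge T_0$ we have $|\{\xi\in B_K:\beta(\Lambda_K(\xi))>T\}|\ll\mathcal I(K)T^{-2}$.
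\end{lemma}

\begin{proof}
Up to the order of coordinates, the vectors of $\Lambda_K(\xi)$ and of its dual have the form $(n/K,\,y(\xi),\,Km(\xi))$. For $v\in\Z^4$ we have, respectively,
$$n=v_0,\quad y=v'-v_0\xi,\quad m=v_3-v_0f-\nabla f\cdot y;\qquad\quad n=v_3,\quad m=v_0+v'\cdot\xi+v_3f,\quad y=\nabla m.$$
We treat both cases together. For $v\ne0$, let $E_v$ be the set of $\xi\in B_K$ where this vector is shorter than $1/T$, and assume $E_v\ne\emptyset$. Then $n\ne0$. Let $Q$ be the power of $2$ with $Q\le|n|<2Q$, and put $Y=K/(TQ)>1$. In both cases
$$|y(\xi)-y(\tilde\xi)|\asymp Q|\xi-\tilde\xi|,\qquad|\nabla m|\ll|y|,\qquad m_{e_*e_*}=nf_{e_*e_*}+O(|y|).$$
So $E_v$ lies in a disc of radius $O(1/(TQ))$ on which $|m_{e_*e_*}|\gg Q$. Also $|m|<1/(KT)$ on $E_v$. By \eqref{vdc},
$$|E_v|\ll(TQ)^{-1}(KTQ)^{-1/2}=Y^{-1/2}(TQ)^{-2}.$$

The disc of radius $\rho/(2Q)$ about a point of $E_v$ lies in $B_Q$, because $K^{-\gamma}\le Q^{-\gamma}/2$. On it $|y|\ll1$ and $|m|\ll1/Q$, so $v$ gives a vector of norm $O(1)$ in $\Lambda_Q(\xi)$ or in its dual. Integrating \eqref{count1} over $B_Q$, we see that $O(Q^2\mathcal I(K))$ vectors $v$ belong to a given $Q$. As $Y$ runs through a geometric progression, summing over $Q$ proves the lemma.
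\end{proof}

Planes are the delicate case. Here we use that $\{F=0\}$ contains no relevant plane other than $\Delta$.

\begin{lemma}\label{lem:planes}
For $K\ge1$ and $T\ge T_0$ we have $|\{\xi\in B_K:\alpha'(\Lambda_K(\xi))>T\}|\ll\mathcal I(K)T^{-1-\gamma}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:beta} it suffices to bound the measure of the union of the sets
$$E_w=\{\xi\in B_K:\|D_Kg_\xi w\|<1/T\},$$
where $w\in\wedge^2\Z^4$ is the primitive bivector of a rational plane other than $\Delta$. Assume $E_w\neq\emptyset$.

\emph{Step 1: coordinates.} The Pl\"ucker coordinates $w_{01},w_{02}$ are unchanged by $g_\xi$. On $E_w$ the other coordinates of $g_\xi w$ are below $1/T$, while $\|g_\xi w\|\asymp\|w\|\ge1$. Hence $H_w:=|(w_{01},w_{02})|\asymp\|w\|$. Let $H$ be the power of $2$ with $H\le H_w<2H$, and put $Y=K/(TH)>1$. We can write
$$w=H_w\,(1,\xi^0,z_0)\wedge(0,e,z_1),\qquad|e|=1,\quad\xi^0,z_0,z_1=O(1).$$
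Use the coordinates $\xi=\xi^0+\tau e+\sigma e^\perp$ and put $h(\tau)=z_0+\tau z_1-f(\xi^0+\tau e)$. Then $g_\xi w=H_w(1,-\sigma e^\perp,h_0)\wedge(0,e,h_1)$, where
$$h_0=z_0+\tau z_1-f(\xi)+\sigma f_{e^\perp}(\xi)=h(\tau)+O(\sigma^2),\qquad h_1=z_1-f_e(\xi)=h'(\tau)+O(\sigma).$$
Therefore, for every $Q\ge1$,
\begin{equation}\label{plucker}
\|D_Qg_\xi w\|\asymp H\max\bigl(Q^{-1},\,|\sigma|,\,|h_1|,\,Q|h_0|,\,Q|\sigma h_1|\bigr).
\end{equation}
In particular the line $\sigma=0$ passes within $3\rho$ of $\xi^*$. Let $C$ be its chord in $B^*$.

\emph{Step 2: $\sup_C|h|\gg1/H$.} The supremum is comparable to the norm of the restriction of $F$ to the plane. Our planes lie in a compact family in which $F$ can vanish identically only on $\Delta$. So the claim is clear outside a small neighbourhood of $\Delta$. Inside it, the plane is given by $v_2=v_0+\ell_1$, $v_3=v_1+\ell_2$, where $\ell_1,\ell_2$ are linear forms in $v_0,v_1$. Their coefficients lie in $w_{01}^{-1}\Z$ and are not all zero, so the largest has size $\eta\ge1/(2H)$. On the plane, $F=v_1^2\ell_1+v_0^2\ell_2+O(\eta^2)$. This cubic has norm $\gg\eta$, which proves the claim.

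\emph{Step 3: rectangles.} The function $\phi=h^2+h'^4$ is tame, and $\sup_C\phi\gg H^{-2}$. Fix a small constant $\eps_0$. To each component $J$ of $\{\tau\in C:\phi\le\eps_0H^{-4}\}$ attach the rectangle $R=\{\tau\in J,\ |\sigma|\le\eps_0/H\}$. By \eqref{remez}, $|J|\ll(\eps_0H^{-2})^\gamma$. So we can choose $\eps_0$ such that every $R$ has diameter at most $\rho H^{-\gamma}/2$. By \eqref{plucker}, on $E_w$ we have
$$|\sigma|,|h_1|\ll(TH)^{-1},\qquad|h_0|,|\sigma h_1|\ll Y^{-1}(TH)^{-2},\qquad\text{and so}\quad\phi(\tau)\ll(TH)^{-4}.$$
Thus the rectangles cover $E_w$ if $T_0$ is large. We keep only those that meet $E_w$. They lie in $B_H$, so $\phi=\eps_0H^{-4}$ at the ends of $J$. Also $\|D_Hg_\xi w\|\ll1$ on each of them, by \eqref{plucker}.

By \eqref{remez}, the values of $\tau$ that occur in $E_w\cap R$ have measure $\ll T^{-4\gamma}|J|$. For fixed $\tau$,
$$\partial_\sigma^2h_0=f_{e^\perp e^\perp}+O(\sigma),\qquad\partial_\sigma^2(\sigma h_1)=-2f_{ee^\perp}+O(\sigma),$$
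and one of these is $\gg1$ in modulus for $|\sigma|\ll1/T$. By \eqref{vdc}, the values of $\sigma$ have measure $\ll Y^{-1/2}(TH)^{-1}$. Hence
\begin{equation}\label{gain}
|E_w\cap R|\ll Y^{-1/2}T^{-1-4\gamma}|R|.
\end{equation}

\emph{Step 4: summation.} Fix $H$ and put $A=TY$. By Lemma \ref{lem:beta}, the points of $B_H$ with $\beta(\Lambda_H(\xi))>A$ have measure $\ll\mathcal I(K)A^{-2}$. Every other point of a set $E_w$ belonging to $H$ lies in a rectangle that contains a point with $\alpha(\Lambda_H(\xi))\ll A^2$. By Lemma \ref{lem:quarter}, $\beta(\Lambda_H(\xi))\ll A^{18}$ on a quarter of such a rectangle. The rectangles of a single $w$ are disjoint. So, by \eqref{count2} and Lemma \ref{lem:beta}, these rectangles, taken over all $w$ belonging to $H$, satisfy
$$\sum|R|\ll\int_{\{\xi\in B_H:\ \beta\ll A^{18}\}}\beta(\Lambda_H(\xi))^2\,d\xi\ll\mathcal I(K)\log A.$$
Using \eqref{gain} and summing over $H$, we obtain
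$$\Bigl|\bigcup_wE_w\Bigr|\ll\mathcal I(K)\sum_Y\left((TY)^{-2}+Y^{-1/2}T^{-1-4\gamma}\log(TY)\right)\ll\mathcal I(K)T^{-1-\gamma}.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:UI}
We have $\mathcal I(K)\ll1$, and the functions $\alpha'(\Lambda_K(\xi))$, $K\ge1$, are uniformly integrable on $B$.
\end{corollary}

\begin{proof}
For the bivector $w$ of $\Delta$ we have $H_w=1$, $\sigma=\xi_2-1$ and $h_1=1-f^2/\xi_1^2$. Since $1/f-1/\xi_1=\sigma/\xi_2$, we get $|h_1|\asymp|\sigma|$. By \eqref{plucker}, $\|D_Qg_\xi w\|\gg\max(Q^{-1},Q\sigma^2)$, and the reciprocal of this has integral $O(1)$. Lemma \ref{lem:planes} now gives $\mathcal I(K)\le C(T+\mathcal I(K)T^{-\gamma})$ for all $T\ge T_0$, with a constant $C$. Choosing $T$ with $CT^{-\gamma}\le1/2$ shows that $\mathcal I(K)\ll1$. The second claim then follows from Lemma \ref{lem:planes}.
\end{proof}

\subsection{Equidistribution}

\begin{lemma}\label{lem:equi}
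The image of Lebesgue measure on $B$ under $\xi\mapsto(\xi,\Lambda_K(\xi))$ converges weakly to $d\xi\times\mu$ as $K\to\infty$.
\end{lemma}

\begin{proof}
We use the twisting device of Shah \cite{Shah09} and a simple case of the linearization method of Dani and Margulis \cite{DM}. Put
$$\q_\xi(x)=x_0x_3-\tfrac12f''(\xi)[x',x'],\qquad\q_0(x)=x_0x_3-x_1x_2.$$
As $f''$ is indefinite, there is a smooth family $Z(\xi)=\operatorname{diag}(1,M(\xi),\det M(\xi)^{-1})$, with $M(\xi)\in\mathrm{GL}_2(\R)$, such that $\q_0\circ Z(\xi)$ is proportional to $\q_\xi$. These matrices commute with $D_K$. Fix a square $B'\subset B$, and let $\nu_K$ be the distribution of $Z(\xi)\Lambda_K(\xi)$ for $\xi$ uniform in $B'$. Since $\mu$ is $G$-invariant, it suffices to show that $\nu_K\to\mu$.

By Corollary \ref{cor:UI} the measures $\nu_K$ are tight. Let $\nu$ be the limit along a sequence $K_i\to\infty$. Then $D_s\nu=\lim\nu_{sK_i}$, so
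\begin{equation}\label{tight}
\int\alpha\,d(D_s\nu)\ll1\qquad\text{uniformly in }s>0.
\end{equation}

\emph{Step 1: invariance.} Let $G_0=\mathrm{SO}(\q_0)^\circ$. For $\eta\in\R^2$ let $u_\eta$ be the element of $G_0$ with $x_0\mapsto x_0$ and $x'\mapsto x'-x_0\eta$. These elements form a maximal unipotent subgroup $U$ of $G_0$, and $D_su_\eta D_s^{-1}=u_{s\eta}$. By Taylor's formula, $D_Kg_{\xi+\eta/K}(D_Kg_\xi)^{-1}$ converges uniformly in $\xi$ to the map
$$x\mapsto\bigl(x_0,\ x'-x_0\eta,\ x_3-f''(\xi)[\eta,x']+\tfrac12x_0f''(\xi)[\eta,\eta]\bigr),$$
which preserves $\q_\xi$. Hence the substitution $\xi\mapsto\xi+M(\xi)^{-1}\eta/K$ multiplies $Z(\xi)\Lambda_K(\xi)$ by $u_\eta+o(1)$. Its Jacobian is $1+o(1)$, so $\nu$ is $U$-invariant.

\emph{Step 2: a rational quadratic form.} Suppose that $\nu\ne\mu$. Let $\mathfrak u\subset\mathfrak g_0\subset\mathfrak g$ be the Lie algebras of $U,G_0,G$. There are only countably many rational subalgebras of $\mathfrak g$. So Theorem \ref{thm:ratner} gives a proper rational subalgebra $\mathfrak l$ such that
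$$\mathcal Y=\{g\Gamma:\mathfrak u\subseteq\operatorname{Ad}(g)\mathfrak l\}$$
has $\nu(\mathcal Y)>0$. By \eqref{tight} and Fatou's lemma we can choose $g$ with $\mathfrak u\subseteq\operatorname{Ad}(g)\mathfrak l$, numbers $s_i\to0$ and $\gamma_i\in\Gamma$ such that $D_{s_i}g\gamma_i$ converges to some $g_\infty\in G$.

Let $p\in\wedge^{\dim\mathfrak l}\mathfrak g$ be an integer vector representing $\mathfrak l$. The vector $gp$ is fixed by $U$, so it is a sum of highest weight vectors for $G_0$. Hence $p_0=\lim_{s\to0}D_sgp$ exists and is fixed by $G_0$. The integer vectors $\gamma_i^{-1}p$ converge to $g_\infty^{-1}p_0$, so they are eventually equal to it. Thus $p_0$ represents a conjugate of $\mathfrak l$. This conjugate is $G_0$-invariant and contains $\mathfrak u$, so it contains $\mathfrak g_0$. Since $\mathfrak g/\mathfrak g_0$ is an irreducible $G_0$-module, it equals $\mathfrak g_0$.

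Therefore $\mathfrak l$ preserves a non-degenerate quadratic form $\q$, unique up to scaling. As $\mathfrak l$ is rational, we may take $\q$ integral. For every $g$ with $\mathfrak u\subseteq\operatorname{Ad}(g)\mathfrak l$, the form $\q\circ g^{-1}$ is $U$-invariant, hence a combination of $\q_0$ and $x_0^2$. So $\q\circ(D_sg)^{-1}$ tends to a multiple of $\q_0$ as $s\to0$.

Let $\mathcal Q$ be the set of integral forms with the same determinant as $\q$. Let $O_\eps$ be the open set of those $g\Gamma$ for which $\operatorname{dist}(\q'\circ g^{-1},\R\q_0)<\eps$ for some $\q'\in\mathcal Q$. We have shown that, for every $\eps>0$,
\begin{equation}\label{trapped}
0<\nu(\mathcal Y)\le\liminf_{s\to0}(D_s\nu)(O_\eps)\le\limsup_{K\to\infty}\nu_K(O_\eps).
\end{equation}

\emph{Step 3: the surface is not a quadric.} For $\q'\in\mathcal Q$ let $\Phi(\xi)$ be the sum of the squares of the coefficients of
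$$\q'\circ(D_Kg_\xi)^{-1}-c(\xi)\q_\xi,$$
where $c(\xi)$ is chosen to cancel the term $x_0x_3$. The function $\Phi$ is tame. If $Z(\xi)\Lambda_K(\xi)\in O_\eps$, then $\Phi(\xi)\ll\eps^2$ for some $\q'$. The coefficient of $x_0^2$ is $K^2\q'(1,\xi,f(\xi))$. As $F$ is irreducible, no non-zero quadratic form vanishes on the graph of $f$ over $B'$. So $\sup_{B'}\Phi\gg K^4$ uniformly in $\q'$, and this exceeds $1$ for large $K$.

For each $\q'$ consider the maximal dyadic subsquares $R$ of $B'$ on which $\Phi\le1$. They cover $\{\Phi<1\}$ and have disjoint interiors. By \eqref{remez}, applied to the parent of $R$, the part of $R$ where $\Phi\ll\eps^2$ has measure $\ll\eps^{2\gamma}|R|$. Since $\det\q'$ is fixed, $c(\xi)$ is bounded on $R$, and hence so is $\q'\circ(D_Kg_\xi)^{-1}$.

The points with $\alpha(\Lambda_K(\xi))>A$ have measure $\ll1/A$. If $R$ contains any other point, then $\alpha\ll A^9$ on a quarter of $R$, by Lemma \ref{lem:quarter}. A lattice with $\alpha\ll A^9$ has a basis of size $O_A(1)$, so only $O_A(1)$ bounded forms are integral on it. The total area of these squares, over all $\q'$, is therefore $O_A(1)$. We conclude that $\nu_K(O_\eps)\le O(1/A)+O_A(\eps^{2\gamma})$ for large $K$. Taking $A$ large and then $\eps$ small contradicts \eqref{trapped}.
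\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
For $v=(a,b,c,d)$ put $\xi_v=v'/v_0$ and $\zeta_v=K(v_3-v_0f(\xi_v))$. Put also
$$V(s,\xi,\zeta)=W\bigl(s,s\xi_1,s\xi_2,sf(\xi),\zeta/(sf(\xi))^2\bigr).$$
The summand in the proposition is $V(v_0/K,\xi_v,\zeta_v)+o(1)$, uniformly. For large $K$, both it and $V$ vanish unless $(v_0/K,\xi_v,\zeta_v)$ lies in a fixed compact subset of $(0,\infty)\times\mathcal U\times\R$. There are $O(K^2)$ such $v$. Indeed, cover the range of $\xi_v$ by the interiors of finitely many discs $B$. Each $v$ has $\|D_Kg_\xi v\|\ll1$ on a set of area $\gg K^{-2}$ in one of them, and we apply \eqref{count1} and Corollary \ref{cor:UI}. After a change of variables in the integral, it remains to prove that
\begin{equation}\label{graph}
K^{-2}\sum_{v\in\Z^4\setminus\Delta}V(v_0/K,\xi_v,\zeta_v)\longrightarrow\int V(s,\xi,\zeta)\,s^2\,ds\,d\xi\,d\zeta.
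\end{equation}
By a partition of unity we may assume that $V$ is supported over the interior of one disc $B$.

Take $\chi\in C_c(\R^2)$ with integral $1$, and let $\Psi_\xi(x)=x_0^2\,\chi(x')\,V(x_0,\xi,\q_\xi(x)/x_0)$. For $x=D_Kg_\xi v$ we have $x_0=v_0/K$ and $x'=v_0(\xi_v-\xi)$. When $x_0\asymp1$ and $x'=O(1)$, Taylor's formula gives $\q_\xi(x)/x_0=\zeta_v+O(1/K)$. Integrating over $\xi$, we find that the left side of \eqref{graph} equals
$$\int_B\Theta_K(\xi)\,d\xi+o(1),\qquad\text{where}\quad\Theta_K(\xi)=\sum_{v\in\Z^4\setminus\Delta}\Psi_\xi(D_Kg_\xi v).$$
Apply \eqref{count1} to a ball containing the supports of all $\Psi_\xi$. If the lattice points in this ball span $D_Kg_\xi\Delta$, then $\Theta_K(\xi)=0$. Otherwise $|\Theta_K(\xi)|\ll\alpha'(\Lambda_K(\xi))$. So the functions $\Theta_K$ are uniformly integrable.

Outside a strip $|\xi_2-1|\ll1/K$ the vectors of $\Delta$ contribute nothing, so there $\Theta_K(\xi)=\sum_{x\in\Lambda_K(\xi)}\Psi_\xi(x)$. This is a continuous function of the pair $(\xi,\Lambda_K(\xi))$. Lemma \ref{lem:equi} and Siegel's formula give $\int_B\Theta_K\to\int_B\int_{\R^4}\Psi_\xi(x)\,dx\,d\xi$, which is the right side of \eqref{graph}.
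\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
By \eqref{shulga} we may assume that $k\ge3$ and $x>1/k$. Let $n=\lfloor k^{3/2}\rfloor$ and $x\le1/k+1/n$. Take $c_1=k$ and $b_1=\lfloor(x-1/k)^{-1}\rfloor\ge n$. Then $0\le r_1<1/(b_1(b_1+1))$. Lemma \ref{lem:continue} applies once we know that $kn+1\ge\kappa(k^2+1)$, since this also gives $n\ge\kappa k$. For $k\ge9$,
$$\frac{kn+1}{k^2+1}\ge\sqrt k-\frac{k+\sqrt k}{k^2}\ge\sqrt k-\frac{k-1}{2k^{3/2}}\ge\kappa.$$
For $k=3,\ldots,8$ we have $n=5,8,11,14,18,22$, and one checks directly that $k(kn+1)^2\ge(k^2+1)^2(k^2-k+1)$. This proves the first statement.

For the second statement we may assume that $k$ is large. Let $c_0$ be a small constant and $x=1/y$ with $k-c_0k^{8/15}\le y<k$. It suffices to show that $x\in\Sigma_k$. We look for an integer $a$ such that $ay/(a-y)$ lies just above an integer, by iterating a device of Bambah and Chowla \cite{BC}. Put
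$$q=\lfloor c_0k^{2/45}\rfloor,\qquad M=(6q^3y^2)^{1/4}\sim(6c_0^3)^{1/4}k^{8/15},\qquad\varphi(a)=-\frac{ay}{a-y}.$$
Write $\partial\varphi(a)=\varphi(a+q)-\varphi(a)$, and let $\eps=10M^{-1/2}$, $\eps_1=3\sqrt\eps$, $\eps_2=3\sqrt{\eps_1}$. We have $\varphi'''(a)=6y^2/(a-y)^4$. On the interval $M-4.5\sqrt M\le a-y\le M-3\sqrt M$, the mean value theorem gives
$$\partial^3\varphi(a)\in[1+\eps,1+2\eps],\qquad(\partial^2\varphi)'(a)=(1+o(1))/q.$$
So one of the first $2q$ integers $a_0$ in this interval has $\partial^2\varphi(a_0)\in[-2/q,0]+\Z$.

Along the progression $a_0+qj$, $0\le j\le\sqrt M/q$, the value of $\partial^2\varphi$ advances modulo $1$ by steps in $[\eps,2\eps]$, and by at least $9/q$ in total. Since $\eps_1=o(1/q)$, it crosses $[\eps_1,2\eps_1]+\Z$. It stays there for at least $\eps_1/(2\eps)-1\ge2/\eps_1$ consecutive terms. During these terms $\partial\varphi$ advances modulo $1$ by steps in $[\eps_1,2\eps_1]$, and by at least $2$ in total. For the same reason, it lies in $[\eps_2,2\eps_2]+\Z$ for at least $2/\eps_2$ consecutive terms. During those, $\varphi$ visits $[-2\eps_2,0]+\Z$.

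We have found an integer $a$ with $a-y\sim M$ such that $ay/(a-y)$ exceeds an integer $b$ by at most $2\eps_2\ll M^{-1/8}$. Here $k\le a\sim k$ and $b\sim k^2/M$, so $a\le b\le a\sqrt k/2$. Moreover,
$$0\le\frac1a+\frac1b-x\le\frac{2\eps_2}{b^2}\ll M^{15/8}k^{-4}\ll c_0^{45/32}k^{-3},$$
with absolute implied constants. For small $c_0$ this is at most $1/(ka^2)$, and Lemma \ref{lem:block} gives $x\in\Sigma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
We start with the lower bound. Take continuous compactly supported functions $\omega$ on $\{(u,v):1<u<v\}$ and $\chi$ on $(0,1)$, both with values in $[0,1]$. Put
$$N(x)=\sum_{a,b}N_{a,b}(x),\qquad N_{a,b}(x)=\omega\Bigl(\frac ak,\frac bk\Bigr)\,\chi\Bigl(ka^2\Bigl(\frac1a+\frac1b-x\Bigr)\Bigr).$$
For large $k$, Lemma \ref{lem:block} shows that $N(x)>0$ implies $x\in\Sigma_k$. Let $\psi$ be continuous with compact support in the interior of $I$. Since $2z-z^2\le1$ for all real $z$,
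\begin{equation}\label{second}
k\lambda(\Sigma_k\cap k^{-1}I)\ge k\int\bigl(2\psi(kx)N(x)-\psi(kx)^2N(x)^2\bigr)\,dx.
\end{equation}
Passing from a Riemann sum to an integral, and substituting $t=1/u+1/v$, we get
$$k\int\psi(kx)N(x)\,dx\to\int\psi(t)m(t)\,dt,\qquad m(t)=\Bigl(\int\chi\Bigr)\int_1^{2/t}\omega(u,v)\frac{v^2}{u^2}\,du,\quad v=\frac u{tu-1}.$$

Now expand $N^2$. As $N_{a,b}^2\le N_{a,b}$, the terms with $(a,b)=(c,d)$ contribute at most $\int\psi^2m+o(1)$ to $k\int\psi(kx)^2N^2\,dx$. In the other terms substitute $x=1/a+1/b-\vartheta/k^3$. Up to $o(1)$, we obtain the left side of Proposition \ref{prop:pairs} with $K=k$ and
$$W=\psi\Bigl(\frac1{u_1}+\frac1{u_2}\Bigr)^2\omega(u_1,u_2)\,\omega(u_3,u_4)\int\chi(u_1^2\vartheta)\,\chi(u_3^2(\vartheta-\zeta))\,d\vartheta.$$
The integral over $\vartheta$ and $\zeta$ gives the factor $(\int\chi)^2u_1^{-2}u_3^{-2}$, and $|du_2|=u_2^2\,dt$. So the limit is $\int\psi^2m^2$. Thus the lower limit of \eqref{second} is at least $\int(2\psi m-\psi^2(m+m^2))\,dt$.

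Let $\omega$ and $\chi$ increase to $1$. Then $m(t)$ increases to
$$m_\infty(t)=\int_1^{2/t}\frac{du}{(tu-1)^2}=\frac{2-t}{t(t-1)}.$$
Letting $\psi$ increase to $1/(1+m_\infty)$ on the interior of $I$, we obtain the lower bound
$$\int_I\frac{m_\infty}{1+m_\infty}\,dt=\int_I\frac{2-t}{t^2-2t+2}\,dt.$$

We turn to the upper bound. Every non-zero element of $S(k)$ is $1/u$ with $u\in[a,a+1/k]$ for an integer $a\ge k$. So every $x\in\Sigma_k$ with $x>1/k$ lies in an interval of length $(a^{-2}+b^{-2})/k$ ending at $1/a+1/b$, where $k\le a\le b$. For $I'=I\cap[3/2,2]$, the intervals that meet $k^{-1}I'$ have total length at most
$$\frac1k\iint_{\substack{1\le u\le v\\1/u+1/v\in I'}}\Bigl(\frac1{u^2}+\frac1{v^2}\Bigr)du\,dv+o\Bigl(\frac1k\Bigr)=\frac1k\int_{I'}\frac{2-t}{t-1}\,dt+o\Bigl(\frac1k\Bigr).$$
On the rest of $I$ we use the trivial bound.

Finally, for $I=[1,2]$ the two integrals in the theorem equal $\frac\pi4-\frac12\log2$ and $\log2$, and $[0,1/k]\subseteq\Sigma_k\subseteq[0,2/k]$.
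\end{proof}

\section{Gaps in $S(k)+S(k)$}\label{sec:gaps}

We find gaps next to reciprocals of integers. The following lemma adapts the argument of Erd\H os \cite{Erdos} for the multiplication table.

\begin{lemma}\label{lem:table}
Fix an integer $j\ge1$ and $0<\delta<1$. Only $o(k)$ positive integers $N\le k$ admit a factorization $N^2+j=mn$ with $\delta k\le m,n\le2k/\delta$.
\end{lemma}

\begin{proof}
Constants may depend on $j$ and $\delta$. Let $\varrho(m)$ be the number of solutions of $N^2+j\equiv0\pmod m$. This function is multiplicative and bounded on prime powers. Also $\varrho(p)=1+\bigl(\frac{-j}p\bigr)$ for $p\nmid2j$, so $\sum_{p\le x}\varrho(p)/p=\log\log x+O(1)$.

Fix a large $z$ and put $L=\sum_{p\le z}\varrho(p)/p$. Let $\Omega_z$ and $\omega_z$ count prime factors $p\le z$ with and without multiplicity. By the Chinese remainder theorem, as $k\to\infty$ the mean of $\omega_z(N^2+j)$ over $N\le k$ tends to $L$, and its variance tends to a limit not exceeding $L$. The mean of $(\Omega_z-\omega_z)(N^2+j)$ is $O(1)$. By the inequalities of Chebyshev and Markov, $\Omega_z(N^2+j)\le3L/2$ for all but $O(k/L)$ values of $N$, once $k$ is large.

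For the remaining $N$, one of the two factors, say $m$, has $\omega_z(m)\le3L/4$. Each $m\ge\delta k$ divides $N^2+j$ for $O(\varrho(m))$ values $N\le k$. By \eqref{HT}, the number of these $N$ is
$$\ll\Bigl(\frac43\Bigr)^{3L/4}\sum_{m\le2k/\delta}\varrho(m)\Bigl(\frac34\Bigr)^{\omega_z(m)}\ll k\exp\Bigl(\frac{3L}4\log\frac43-\frac L4\Bigr)\le ke^{-L/30}.$$
Since $L$ can be taken arbitrarily large, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Put $\delta=1-1/t_1$. For an integer $N$ with $k/t_2\le N\le k/t_1-1$, let $y=N+2/k$. Then $1/y\in[t_1/k,t_2/k]$.

Suppose that $1/y\in\Sigma_k$. As $1/y>1/k$, both summands are non-zero. So $1/y=1/u+1/v$ with $u\in[a,a+1/k]$, $v\in[b,b+1/k]$ and integers $a,b\ge k$. This equation means that $(u-y)(v-y)=y^2$. Both factors are at least $\delta k$, so both are at most $k/\delta$. The integers $m=a-N$ and $n=b-N$ exceed $u-y$ and $v-y$, respectively, by amounts in $[1/k,2/k]$. Hence $\delta k\le m,n\le2k/\delta$ and
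$$N^2<y^2<mn\le y^2+\frac4\delta+\frac4{k^2}\le N^2+5+\frac4\delta.$$
By Lemma \ref{lem:table}, applied to each $j\le5+4/\delta$, this is possible for only $o(k)$ values of $N$. But there are $\gg k$ values to choose from, so some $1/y$ lies outside $\Sigma_k$. The last two claims follow from this and \eqref{shulga}.
\end{proof}

\section{Final remarks and open problems}\label{sec:remarks}

Theorem \ref{thm:interval} is stronger than \eqref{shulga} for every $k\ge3$. For example, it gives $[0,8/15]\subseteq\Sigma_3$ in place of $[0,1/2]$, while $\theta_3\le7/12$ by \cite{Shulga}.

We have determined $\theta_k$ asymptotically, but not the order of $\theta_k-1/k$. Theorem \ref{thm:measure} shows that the gaps in $[0,(1+\delta)/k]$ have total length at most $(\delta^2/2+O(\delta^3)+o(1))/k$. They are thus very sparse near $1/k$, which suggests the following question.

\begin{problem}
Is it true that $\theta_k-1/k=k^{-1-o(1)}$?
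\end{problem}

We have also not found an asymptotic formula for the measure. The proof of Theorem \ref{thm:measure} uses only the first two moments of $N(x)$, and these do not determine how often it vanishes. An exact constant seems to require all the higher correlations of the numbers $1/a+1/b$, which our method does not reach.

\begin{problem}
Does $k\lambda(S(k)+S(k))$ converge as $k\to\infty$, and if so, to what limit?
\end{problem}

\end{document}
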